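\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\W}{\mathcal W}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cs}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\Mi}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Hs}{\mathscr H}
\newcommand{\bc}{\bar C}
\newcommand{\ba}{\bar a}
\newcommand{\tu}{\tilde u}
\newcommand{\tP}{\tau_{\rm P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
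\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title[Darboux coordinates for stochastic KdV]{Darboux coordinates and the closed speed--position SDE for stochastic KdV solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Holmer and Zhang that a closed two-dimensional SDE approximates the speed and position of a Korteweg--de Vries soliton under homogeneous multiplicative noise. We remove the soliton by a Darboux transformation. What remains is a small solution of a forced KdV equation, whose weighted norm is controlled by the constant-coefficient Airy energy identity. The inverse function theorem that constructs the transformation also constructs the spectral speed and localizes its It\^o coefficients. No stability theory for the linearization at the soliton is used. All estimates of the original theorem are recovered, under weaker assumptions on the noise kernel and the weight.
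\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{From a perturbed soliton to a perturbed zero solution}
Let $u$ solve the It\^o equation
\begin{equation}\label{eq:skdv}
 \dd u=F(u)\dd t+\eps G(u)\dd\W,\qquad
 F(u)=-u_{xxx}-uu_x,\qquad G(u)h=u\,\phi h,
\end{equation}
for $x\in\R$, with $u(0)=Q_{c_0}(\cdot-a_0)$. The noise $\W$ is a cylindrical Brownian motion on $U=L^2(\R)$, the operator $\phi$ is convolution with a kernel $k$, and
\[
 Q_c(y)=3c\sech^2(\sqrt c\,y/2),\qquad Q_c''-cQ_c+\tfrac12Q_c^2=0.
\]
Write $T_af=f(\cdot+a)$. The position $a=\Ac(u)$, the geometric speed $c=\mathfrak c(u)$, and the radiation $v$ are defined by
\begin{equation}\label{eq:orth}
 T_au=Q_c+v,\qquad \ip v{Q_c}=\ip v{Z_c}=0,\qquad
 Z_c(y)=\int_{-\infty}^y\partial_cQ_c .
\end{equation}
The spectral speed is $C=\Cs(u)=-4\lambda(u)$, where $\lambda(u)$ is the lowest eigenvalue of $\Hs(u)=-\partial_x^2-u/6$. Holmer and Zhang \cite[Theorem~1.1]{HZ} proved that $(a,C)$ stays close to the solution of
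\begin{equation}\label{eq:sde}
 \begin{aligned}
 \dd\ba&=\bc\dd t+\eps\sigma_a(\bc)\dd B+\eps^2\gamma_a(\bc)\dd t,&\qquad \ba(0)&=a_0,\\
 \dd\bc&=\eps\sigma_C(\bc)\dd B+\eps^2b_{\rm sp}(\bc)\dd t,&\bc(0)&=c_0,
 \end{aligned}
\end{equation}
for a suitable two-dimensional Brownian motion $B$.

The main difficulty is to show that $v$ remains of size $\eps$ near the soliton for times of order $\eps^{-2}$. We do this without writing an equation for $v$. If $\psi>0$ is the ground state of $\Hs(u)$, the Darboux transform
\[
 \tu=\Bc(u)=u+12(\log\psi)''
\]
vanishes when $u$ is a soliton and maps deterministic KdV solutions to KdV solutions. Under \eqref{eq:skdv}, therefore, $\tu$ solves KdV with a forcing of size $\eps$, and there is no soliton in its equation. The quantity
\[
 E=e^{-2\beta a}\norm{e^{\beta x}\tu}_{H^1}^2
\]
is comparable to $\norm{e^{\beta y}v}_{H^1}^2$. The Airy flow lets the norm in $E$ grow at rate at most $2\beta^3$, while the scalar factor decays at a rate close to $2\beta c$. This gives the damping on which the theorem rests.

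\subsection{Main theorem and its coefficients}
Fix an orthonormal basis $(e_j)$ of $U$. For a $C^2$ map $\Phi$, its noise and trace coefficients are
\[
 N_\Phi(u)=D\Phi(u)G(u),\qquad
 \Gamma_\Phi(u)=\frac12\sum_jD^2\Phi(u)[G(u)e_j,G(u)e_j].
\]
The drifts in \eqref{eq:sde} are $\gamma_a(c)=\Gamma_\Ac(Q_c)$ and $b_{\rm sp}(c)=\Gamma_\Cs(Q_c)$. With $D_c=18\sqrt c$ and $P_c=Z_c-c^{-3/2}Q_c$, put
\[
 N_0(c)h=\frac1{D_c}\begin{pmatrix}\ip{Q_cP_c}{\phi h}\\ \ip{Q_c^2}{\phi h}\end{pmatrix},
 \qquad
 N_0N_0^*=\begin{pmatrix}q_{aa}&q_{aC}\\ q_{aC}&q_{CC}\end{pmatrix}.
\]
The diffusion rows are
\[
 \Sigma_0=\begin{pmatrix}\sigma_a\\ \sigma_C\end{pmatrix}
 =\begin{pmatrix}q_{aC}/\sqrt{q_{CC}}&\sqrt{q_{aa}-q_{aC}^2/q_{CC}}\\ \sqrt{q_{CC}}&0\end{pmatrix},
 \qquad \Sigma_0\Sigma_0^*=N_0N_0^*.
\]
These are the coefficients of \cite[Section~4]{HZ}, where $b_{\rm sp}$ is written out by second-order eigenvalue perturbation theory. They are smooth near $c_0$ by Lemma~\ref{lem:cov}. Extend them in any way to bounded Lipschitz functions on $\R$; only their values near $c_0$ will matter.

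Set $r=\norm{e^{\beta y}v}_{H^1}$, and let $\tau$ be the first time at which one of the inequalities
\begin{equation}\label{eq:tube}
 |c-c_0|<\rho,\qquad |C-c_0|<\rho,\qquad
 \norm v_{H^1}+r<\delta,\qquad |\bc-c_0|<\rho
\end{equation}
fails. We write $S=\eps^2T$, $\Lambda_\eps=\log(1/\eps)$, and $T_\eps=\eps^{-2}\Lambda_\eps^{-2}$.

\begin{theorem}[Speed and position comparison]\label{thm:main}
Let $k\in H^1\cap L^1$ be real and nonzero, and let $0<\beta<\sqrt{c_0}/2$. For all sufficiently small $\rho,\delta>0$ there are $K,\kappa>0$ such that the following holds for $0<\eps<e^{-1}$.

The decomposition \eqref{eq:orth} and the speed $C$ are defined and continuous up to and including the time $\tau$. There is an adapted two-dimensional Brownian motion $B$ such that, for $1\le T\le\eps^{-2}$ and $p\ge1$,
\begin{gather}
 \Big\|\sup_{t\le T\wedge\tau}\norm v_{H^1}^2+\int_0^{T\wedge\tau}r^2\dd t\Big\|_{L^p(\Omega)}\le KpS,\label{eq:main-rad}\\
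 \Big\|\sup_{t\le T\wedge\tau}r^2\Big\|_{L^p(\Omega)}\le K\eps^2[\log(2+T)+p],\label{eq:main-max}\\
 \Big\|\sup_{t\le T\wedge\tau}|C-\bc|\Big\|_{L^2(\Omega)}\le K\eps\sqrt S,\label{eq:main-speed}\\
 \Big\|\sup_{t\le T\wedge\tau}\eps^2|a-\ba|\Big\|_{L^2(\Omega)}
 \le K\big(\eps S^{3/2}+\eps^2S+\eps^3\sqrt S\big)\le3K\eps S^{3/2},\label{eq:main-phase}\\
 \Big\|\sup_{t\le T\wedge\tau}|c-\bc|\Big\|_{L^2(\Omega)}\le K\big(\eps\sqrt S+\eps^2\log(2+T)\big),\label{eq:main-geo}\\
 \Prob(\tau\le T)\le Ke^{-\kappa/S}.\label{eq:main-exit}
\end{gather}
In particular $\Prob(\tau>T)\to1$ whenever $1\le T=o(\eps^{-2})$. At $T=T_\eps$, the bound \eqref{eq:main-max} with $p=2$ is $O(\eps^2\Lambda_\eps)$, and the bounds \eqref{eq:main-speed}, \eqref{eq:main-phase}, \eqref{eq:main-geo} are respectively $O(\eps/\Lambda_\eps)$, $O(\eps/\Lambda_\eps^3)$, and $O(\eps/\Lambda_\eps+\eps^2\Lambda_\eps)=O(\eps/\Lambda_\eps)$.
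\end{theorem}

This contains \cite[Theorem~1.1]{HZ}. That theorem assumes in addition that $k,k',k''$ lie in an exponentially weighted $L^2$ space, restricts $\beta$ further, and has a second term in the exit bound.

\subsection{Comparison with the original argument}
To our knowledge, the only earlier proof is the one in \cite{HZ}. Its three longest parts are replaced as follows.

\emph{Weighted radiation.} The argument in \cite{HZ} derives the moving-frame equation for $v$ by the It\^o--Wentzell formula and projects it off the neutral modes. It then builds a Lyapunov operator from the Pego--Weinstein semigroup estimate. Here the corresponding input is the solution of two first-order ODEs (Lemma~\ref{lem:ode}). The random position enters the energy only through the scalar $e^{-2\beta a}$, so the ordinary product rule suffices.

\emph{Spectral speed.} Eigenvalue perturbation theory, the Lax pair, weighted resolvent estimates, and the explicit chart Hessian are replaced by one application of the inverse function theorem and Miura's identity (Section~\ref{sec:darboux}).

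\emph{Orbital control.} We need neither a mass-matched soliton nor constrained coercivity, because the indefinite part of the energy is already bounded by the weighted norm. One scalar supermartingale lemma gives all the radiation moments and the exit probability.

The only result about KdV that we quote is global well-posedness with the energy balance (Theorem~\ref{thm:wp}), which \cite{HZ} also uses.

\subsection{Stochastic modulation and the Miura map}
De Bouard and Debussche \cite{dBD09} obtained exponential exit bounds and a first-order speed and position model for \eqref{eq:skdv}. Westdorp and Hupkes \cite{WH} proved weighted stability in the chart \eqref{eq:orth} and compared the amplitude with a closed SDE. The chart comes from Pego and Weinstein \cite{PW}, as does the idea of bounding the $H^1$ norm by the energy and a weighted norm.

Removing a soliton by an explicit transformation is a classical device \cite{Crum,Miura,WE}. Merle and Vega \cite{MV} used the Miura map to prove $L^2$ stability. Buckmaster and Koch \cite[Section~2]{BK} studied the pair of maps $\Mi_\pm$ used below in unweighted Sobolev spaces, and used them to transfer stability from the zero solution. Our Lemma~\ref{lem:ode} and the inverse map in Proposition~\ref{prop:darboux} are local, weighted versions of their results. Mizumachi and Pego \cite{MP} for the Toda lattice, and Mizumachi \cite[Section~6]{Miz} for KdV, deduced linear decay in exponential weights from linearized B\"acklund transformations. The weighted Airy identity and the truncated weights go back to Kato \cite{Kato}. Our contribution is to apply It\^o's formula to the nonlinear transformation and to draw the radiation and coefficient estimates from it.

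Several elementary steps follow \cite{HZ} and are reproved here. They are the mollification in Lemma~\ref{lem:ito}, the exponential test function in Lemma~\ref{lem:scalar}, the first half of Proposition~\ref{prop:weight}, the chart computation of Section~\ref{sec:chart}, Lemma~\ref{lem:cov}, and the final Gronwall argument.

\subsection{Organization}
Section~\ref{sec:prelim} contains the stochastic calculus. Sections~\ref{sec:chart} and~\ref{sec:darboux} are deterministic and construct the coordinates. Section~\ref{sec:exact} gives their stochastic equations. The weighted and unweighted estimates are proved in Sections~\ref{sec:weighted} and~\ref{sec:orbital}, and Section~\ref{sec:comparison} finishes the proof.

\section{Setting and stochastic calculus}\label{sec:prelim}

\subsection{Spaces and the solution}
For $b\in\{0,\beta\}$ put $\norm f_{H^j_b}=\norm{e^{by}f}_{H^j}$ and $L^2_b=H^0_b$. Let $X^j=H^j\cap H^j_\beta$, normed by the sum of the two norms, and let $X=X^1$ and $X^\infty=\bigcap_jX^j$. The letter $K$ denotes constants depending only on $c_0,\beta,k$. In particular they do not depend on the small radii $\rho,\delta$. For $j=0,1$,
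\begin{equation}\label{eq:products}
 \norm{fg}_{H^j_b}\le K\norm f_{H^1}\norm g_{H^j_b},\qquad
 \norm{G(f)}_{\HS(U,H^j_b)}\le K\norm f_{H^j_b}.
\end{equation}
The second bound follows from $e^{by}G(f)=G(e^{by}f)$ and the Parseval identities $\sum_i(\phi e_i)^2=\norm k_2^2$ and $\sum_i((\phi e_i)')^2=\norm{k'}_2^2$. Translations satisfy
\begin{equation}\label{eq:translate}
 \norm{T_af}_{H^j_\beta}=e^{-\beta a}\norm f_{H^j_\beta},\qquad T_aG(u)=G(T_au)T_a .
\end{equation}

The next statement combines the existence theorem of \cite{dBD07} with the mass and energy balances of \cite[Section~2]{dBD09}.

\begin{theorem}[de Bouard and Debussche]\label{thm:wp}
For $k\in H^1\cap L^1$, equation \eqref{eq:skdv} has a unique global adapted solution with continuous paths in $H^1$. The functional $\En(u)=\int(\frac12u_x^2+\frac{c_0}2u^2-\frac16u^3)\dd x$ satisfies
\[
 \dd\En(u)=\eps^2\Gamma_\En(u)\dd t+\eps N_\En(u)\dd\W .
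\]
\end{theorem}

Since $F(u)$ is continuous in $H^{-2}$, the solution satisfies the integral form of \eqref{eq:skdv} in that space. We use the Burkholder--Davis--Gundy (BDG) inequality, L\'evy's characterization, and It\^o's formula for $C^2$ functions of a Hilbert-space-valued It\^o process \cite[Theorem~2.4]{BNVW}. If $\dd\xi=\mu\dd t+\nu\dd\W$ is real-valued, we call $\mu$ its drift and $\nu\in U^*$ its noise row.

\subsection{It\^o's formula along the solution}
Let $J_n$ be convolution with a standard smooth, compactly supported mollifier at scale $1/n$. After conjugation by $e^{by}$ it is still an approximate identity. Hence $J_n\to I$ strongly on each $H^j_b$, and $J_n$ maps $L^2_b$ boundedly into each $H^j_b$.

\begin{lemma}[It\^o formula at energy regularity]\label{lem:ito}
Fix $b\in\{0,\beta\}$, put $V^j=H^j\cap H^j_b$, and suppose that $u$ has continuous paths in $V^1$. Let $\Phi$ be a smooth real function on an open set $O\subset V^1$ such that
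\begin{enumerate}
\item[(i)] $D\Phi(w)$ is bounded for the norm of $V^0$, locally uniformly in $w\in O$;
\item[(ii)] $w\mapsto D\Phi(w)F(w)$, defined on $O\cap\bigcap_jV^j$, extends to a continuous function $\mathcal L\Phi$ on $O$.
\end{enumerate}
If $\vartheta$ is a stopping time and $u(t)\in O$ for all $t\le\vartheta$, then up to $\vartheta$
\[
 \dd\Phi(u)=\big(\mathcal L\Phi(u)+\eps^2\Gamma_\Phi(u)\big)\dd t+\eps N_\Phi(u)\dd\W .
\]
\end{lemma}
\begin{proof}
We may assume $\vartheta$ bounded. The process $u_n=J_nu$ is an It\^o process in $V^1$, with noise coefficient $\eps J_nG(u)$ and drift
\[
 F(u_n)+R_n,\qquad R_n=\tfrac12\partial_x\big(u_n^2-J_n(u^2)\big).
\]
Each path $u([0,\vartheta])$ is compact in $O$. Uniformly along it, $u_n\to u$ in $V^1$ and $J_nG(u)\to G(u)$ in $\HS(U,V^1)$. Both $u_n^2$ and $J_n(u^2)$ tend to $u^2$ in $V^1$, so $R_n\to0$ in $V^0$, again uniformly.

Apply It\^o's formula to $\Phi(u_n)$ until $u_n$ comes within $1/n$ of the complement of $O$. On each path this does not happen before $\vartheta$ once $n$ is large. By (i) and (ii), all integrands converge uniformly to the stated ones, almost surely. The integrals therefore converge in probability.
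\end{proof}

\subsection{A scalar supermartingale estimate}
\begin{lemma}[Damped scalar processes]\label{lem:scalar}
Let $\xi\ge0$ be an It\^o process up to a stopping time $\vartheta$, with $\xi_0=0$. Suppose that its drift and noise row satisfy $\mu\le\sigma-\gamma\xi$ and $\norm\nu^2\le\sigma\xi$ for constants $\sigma,\gamma>0$. Then for $T,h>0$ and $p\ge1$,
\begin{gather*}
 \Prob\Big(\sup_{t\le T\wedge\vartheta}\xi\ge h\Big)\le(1+2\gamma T)e^{-\gamma h/\sigma},\\
 \Big\|\sup_{t\le T\wedge\vartheta}\xi\Big\|_{L^p}\le\frac\sigma\gamma\big[\log(1+2\gamma T)+p\big],\qquad
 \Big\|\int_0^{T\wedge\vartheta}\xi\dd t\Big\|_{L^p}\le\frac{2\sigma}{\gamma^2}(\gamma T+p).
\end{gather*}
\end{lemma}
\begin{proof}
Put $\theta=\gamma/\sigma$. The drift of $e^{\theta\xi}$ is at most $\gamma e^{\theta\xi}(1-\theta\xi/2)\le2\gamma$. Thus $e^{\theta\xi_t}+2\gamma(T-t)$, stopped at $T\wedge\vartheta$, is a nonnegative supermartingale. Its maximal inequality is the tail bound.

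Let $I=\int_0^{T\wedge\vartheta}\xi\dd t$, and let $M$ be the martingale part of $\xi$. At time $T\wedge\vartheta$ we have $M\ge\gamma I-\sigma T$ and $[M]\le\sigma I$. Hence $\theta M-\frac12\theta^2[M]\ge\frac12\theta\gamma I-\gamma T$, and the exponential supermartingale of $\theta M$ gives $\E e^{\theta\gamma I/2}\le e^{\gamma T}$.

If a random variable $\zeta\ge0$ satisfies $\Prob(\zeta\ge s+h)\le e^{-h}$ for some $s\ge0$ and all $h>0$, then $\norm\zeta_{L^p}\le s+p$. Apply this to $\theta\sup\xi$ and to $\theta\gamma I/2$.
\end{proof}

\subsection{The weighted Airy identity}
\begin{lemma}[Kato's identity with noise]\label{lem:airy}
Let $\vartheta$ be a bounded stopping time. Suppose that $z(0)\in H^1$ is deterministic and that, in distributions and up to $\vartheta$,
\[
 \dd z=\big(-(\partial_x-\beta)^3z+f\big)\dd t+g\dd\W,\qquad
 \E\int_0^\vartheta\big(\norm z_{H^1}^2+\norm f_2^2+\norm g_{\HS}^2\big)\dd t<\infty,
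\]
where $z,f,g$ are progressively measurable and $\HS=\HS(U,H^1)$. Then $z\in C([0,\vartheta];H^1)\cap L^2(0,\vartheta;H^2)$ almost surely, and
\begin{equation}\label{eq:airy}
 \begin{split}
 \dd\norm z_{H^1}^2={}&\big[-6\beta\norm{z'}_{H^1}^2+2\beta^3\norm z_{H^1}^2
 +2\ip{z-z''}f+\norm g_{\HS}^2\big]\dd t\\
 &+2\ip z{g\dd\W}_{H^1}.
 \end{split}
\end{equation}
\end{lemma}
\begin{proof}
The equation holds in $H^{-2}$, and $J_n$ commutes with
\[
 -(\partial_x-\beta)^3=-\partial_x^3-3\beta^2\partial_x+3\beta\partial_x^2+\beta^3 .
\]
The first two terms on the right are skew. So It\^o's formula gives \eqref{eq:airy} for $(J_nz,J_nf,J_ng)$, and also for the differences $(z_{nm},f_{nm},g_{nm})=(J_n-J_m)(z,f,g)$. For the differences, absorb the term containing $z_{nm}''$ into the dissipation and apply the BDG and Young inequalities:
\begin{multline*}
 \E\sup_{t\le\vartheta}\norm{z_{nm}}_{H^1}^2+\E\int_0^\vartheta\norm{z_{nm}}_{H^2}^2\dd t\\
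 \le K\norm{z_{nm}(0)}_{H^1}^2
 +K\E\int_0^\vartheta\big(\norm{z_{nm}}_{H^1}^2+\norm{f_{nm}}_2^2+\norm{g_{nm}}_{\HS}^2\big)\dd t .
\end{multline*}
The right side tends to zero by dominated convergence. Thus $J_nz\to z$ in the norm on the left, and \eqref{eq:airy} passes to the limit.
\end{proof}

\begin{proposition}[Propagation of the weight]\label{prop:weight}
The solution $u$ has continuous paths in $X$.
\end{proposition}
\begin{proof}
Let $\omega_R=e^{2\beta x}/(1+e^{2\beta(x-R)})$, so that $\omega_R'\ge0$ and $\omega_R'+|\omega_R'''|\le K\omega_R$. Lemma~\ref{lem:ito} with $b=0$ applies to $\Phi(w)=\int\omega_Rw^2$, with
\[
 \mathcal L\Phi(w)=\int\big(-3\omega_R'w_x^2+\omega_R'''w^2+\tfrac23\omega_R'w^3\big),\qquad
 \Gamma_\Phi=\norm k_2^2\,\Phi .
\]
Let $\vartheta_n$ be the first time that $t$ or $\norm{u(t)}_{H^1}$ reaches $n$. Then $y(t)=\E\Phi(u(t\wedge\vartheta_n))$ satisfies
\[
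 y(t)+3\,\E\int_0^{t\wedge\vartheta_n}\!\!\int\omega_R'u_x^2\dd x\dd s
 \le\norm{u(0)}_{L^2_\beta}^2+Kn\int_0^ty(s)\dd s .
\]
Apply Gronwall's inequality, and then Fatou's lemma as $R\to\infty$, to obtain $\E\int_0^{\vartheta_n}\norm u_{H^1_\beta}^2\dd t<\infty$. Now Lemma~\ref{lem:airy} applies to $z=e^{\beta x}u$, with $f=-u(z'-\beta z)$ and $g=\eps G(z)$. Since $\vartheta_n\to\infty$, the claim follows.
\end{proof}

\section{The one-sided chart}\label{sec:chart}

Let $\Uc$ be a small open ball about $Q_{c_0}$ in $X$, and let $\Oc=\bigcup_{s\in\R}T_s\Uc$, an open subset of $X$. We shrink $\Uc$ finitely many times in this section and the next. In particular, we arrange that the smooth maps constructed there have bounded derivatives up to order three on $\Uc$. All speeds are close to $c_0$, and a dot denotes $\partial_c$.

\subsection{The two constraints}
The conditions \eqref{eq:orth} read $\ell_c(v)=0$, where
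\[
 \ell_c(h)=\big(\ip h{P_c},\ip h{Q_c}\big).
\]
The function $Z_c=3c^{-1/2}(1+\tanh(\sqrt c\,y/2))+yQ_c/(2c)$ is bounded and decays at $-\infty$ like $|y|e^{\sqrt cy}$. Since $2\beta<\sqrt{c_0}$, the map $(a,c)\mapsto\ell_c\circ T_a$ is smooth with values in the bounded operators $L^2_\beta\to\R^2$, and
\begin{equation}\label{eq:decay}
 Q_c+|Q_c'|+|P_c'|\le Ke^{2\beta y}.
\end{equation}
From $\int Q_c=12\sqrt c$ and $\int Q_c^2=24c^{3/2}$ we get $\ip{\dot Q_c}{Q_c}=D_c$ and $\ip{\dot Q_c}{Z_c}=\frac12Z_c(+\infty)^2=18/c$. With $L_c=-\partial_y^2+c-Q_c$, differentiating the profile equation gives $L_cQ_c'=0$ and $L_c\dot Q_c=-Q_c$. As $P_c'=\dot Q_c-c^{-3/2}Q_c'$, integration by parts yields
\begin{equation}\label{eq:dual}
 \ell_c(Q_c')=(-D_c,0),\qquad \ell_c(\dot Q_c)=(0,D_c),\qquad
 \ell_c\big((L_ch)'\big)=(\ip h{Q_c},0)\quad(h\in X^\infty).
\end{equation}

\subsection{Position and geometric speed}
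\begin{proposition}[The chart and its deterministic motion]\label{prop:chart}
There is a smooth map $\Theta=(\Ac,\mathfrak c):\Oc\to\R^2$ which solves \eqref{eq:orth} and satisfies $\Theta(T_su)=\Theta(u)-(s,0)$. On $\Uc$ it is the only solution near $(0,c_0)$, and it is the restriction of a smooth map on a ball in $L^2_\beta$. Moreover $D\Theta(Q_c)=D_c^{-1}\ell_c$. There is a continuous function $V$ on $\Oc$ such that
\begin{equation}\label{eq:phase-det}
 D\Ac(u)F(u)=c+V(u)\quad(u\in\Oc\cap X^\infty),\qquad |V(u)|\le Kr^2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathsf J$ be the Jacobian in $(a,c)$ of $\ell_c(T_au-Q_c)$. By \eqref{eq:dual}, $\mathsf J=-D_cI$ at $a=0$, $u=Q_c$. The implicit function theorem in $L^2_\beta$ gives $\Theta$ near $Q_{c_0}$, with
\[
 D\Theta(u)h=-\mathsf J^{-1}\ell_c(T_ah).
\]
If $u$ and $T_su$ both lie in $\Uc$, then $\norm{T_sQ_{c_0}-Q_{c_0}}_2$ is at most the diameter of $\Uc$. So $s$ is small, and local uniqueness gives $\Theta(T_su)=\Theta(u)-(s,0)$. This identity extends $\Theta$ to $\Oc$. The matrix $\mathsf J^{-1}$, evaluated at $\Theta(u)$, is translation invariant, and hence bounded and continuous on $\Oc$.

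Let $u\in\Oc\cap X^\infty$ and $w=T_au=Q_c+v$. Then
\[
 T_aF(u)=F(w)=-cw'+(L_cv)'-\tfrac12(v^2)'.
\]
The first column of $\mathsf J$ is $\ell_c(w')$, and $\ell_c((L_cv)')=0$ by \eqref{eq:dual}. Therefore
\[
 D\Theta(u)F(u)=\begin{pmatrix}c\\0\end{pmatrix}
 -\frac12\mathsf J^{-1}\begin{pmatrix}\ip{v^2}{P_c'}\\ \ip{v^2}{Q_c'}\end{pmatrix}.
\]
The last term is continuous on $\Oc$ and is $O(r^2)$ by \eqref{eq:decay}.
\end{proof}

\section{Darboux coordinates and the closed coefficients}\label{sec:darboux}

\subsection{Two Miura maps}
Put $m_c=-Q_c'/Q_c=\sqrt c\tanh(\sqrt c\,y/2)$. For $C$ near $c_0$ and $\eta\in X^2$, write $m=m_C+\eta$ and define
\[
 \Mi_\pm(C,\eta)=\pm3m'+\tfrac32(C-m^2).
\]
Since $3m_C'=\frac32(C-m_C^2)=\frac12Q_C$, we have
\begin{equation}\label{eq:miura-maps}
 \Mi_+=Q_C+3(\eta'-m_C\eta)-\tfrac32\eta^2,\qquad
 \Mi_-=-3(\eta'+m_C\eta)-\tfrac32\eta^2 .
\end{equation}
Both are smooth maps into $X$, with derivatives
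\begin{equation}\label{eq:miura-der}
 \begin{aligned}
 D\Mi_+(C,\eta)[s,\theta]&=s(\dot Q_C-3\dot m_C\eta)+3(\partial_y-m)\theta,\\
 D\Mi_-(C,\eta)[s,\theta]&=-3s\dot m_C\eta-3(\partial_y+m)\theta .
 \end{aligned}
\end{equation}

\begin{lemma}[Two first-order operators]\label{lem:ode}
Write $Q=Q_{c_0}$, and let $j\in\{0,1\}$ and $b\in\{0,\beta\}$.
\begin{enumerate}
\item[(a)] $\partial_y-m_{c_0}$ is an isomorphism from $H^{j+1}_b$ onto $\{g\in H^j_b:\ip gQ=0\}$. Its inverse is given by a formula independent of $j$ and $b$.
\item[(b)] $\partial_y+m_{c_0}$ maps $H^{j+1}_b$ onto $H^j_b$, and its kernel is $\R Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operators are $Q^{-1}\partial_yQ$ and $Q\partial_yQ^{-1}$. Their homogeneous solutions are the multiples of $1/Q\notin L^2_b$ and of $Q$, respectively, and the range of the first is orthogonal to $Q$. For $\ip gQ=0$ in case (a), and for any $g$ in case (b), solutions are
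\[
 \theta(y)=\int_{-\infty}^y\frac{Q(z)}{Q(y)}g(z)\dd z=-\int_y^\infty\frac{Q(z)}{Q(y)}g(z)\dd z,
 \qquad\text{respectively}\quad
 \theta(y)=\int_0^y\frac{Q(y)}{Q(z)}g(z)\dd z .
\]
In case (a), use the first integral for $y\le0$ and the second for $y\ge0$. Because $e^{-\sqrt{c_0}|y|}\le Q(y)/(3c_0)\le4e^{-\sqrt{c_0}|y|}$, every kernel is then at most $4e^{-\sqrt{c_0}|y-z|}$. Young's inequality and $b<\sqrt{c_0}$ give $\norm\theta_{L^2_b}\le K\norm g_{L^2_b}$. The equations $\theta'=g\pm m_{c_0}\theta$ bound the derivatives.
\end{proof}

\subsection{The spectral speed and the removal of the soliton}
\begin{proposition}[Darboux coordinates]\label{prop:darboux}
Near $(c_0,0)$ the map $\Mi_+$ has a smooth inverse $\Psi:\Uc\to\R\times X^2$. Let $\Cs$ be its first component and let $\Bc=\Mi_-\circ\Psi$. Then $\Cs(Q_c)=c$, $\Bc(Q_c)=0$, and the following hold.
\begin{enumerate}
\item[(a)] For $j=0,1$, $D\Psi$ and $D\Bc$ extend to smooth maps from $\Uc$ into the bounded operators $H^j_\beta\to\R\times H^{j+1}_\beta$ and $H^j_\beta\to H^j_\beta$, respectively.
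\item[(b)] $-\Cs(u)/4$ is the lowest eigenvalue of $\Hs(u)$, and it is simple and isolated. Both maps extend smoothly to $\Oc$, with $\Cs(T_su)=\Cs(u)$ and $\Bc(T_su)=T_s\Bc(u)$.
\item[(c)] For $u\in\Oc\cap X^\infty$, we have $D\Cs(u)F(u)=0$ and $D\Bc(u)F(u)=F(\Bc(u))$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ode}(a) and $\ip{\dot Q_{c_0}}{Q_{c_0}}\ne0$, the operator
\[
 D\Mi_+(c_0,0)[s,\theta]=s\dot Q_{c_0}+3(\partial_y-m_{c_0})\theta
\]
is an isomorphism $\R\times X^2\to X$, and also $\R\times H^{j+1}_\beta\to H^j_\beta$. The inverse function theorem gives $\Psi$, and $\Psi(Q_c)=(c,0)$.

(a) By \eqref{eq:miura-der} and \eqref{eq:products}, $D\Mi_\pm(C,\eta)$ are bounded from $\R\times H^{j+1}_\beta$ to $H^j_\beta$, and they depend smoothly on $(C,\eta)\in\R\times X^2$ in that operator norm. Inversion of operators is smooth. The claim follows from $D\Psi=(D\Mi_+\circ\Psi)^{-1}$ and $D\Bc=(D\Mi_-\circ\Psi)D\Psi$.

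(b) If $u=\Mi_+(C,\eta)$, then
\[
 \Hs(u)+C/4=(-\partial_y+m/2)(\partial_y+m/2)\ge0 .
\]
The kernel is spanned by $\psi=\exp(-\frac12\int_0^ym)$, which decays exponentially because $m\to\pm\sqrt C$ at $\pm\infty$. The essential spectrum of $\Hs(u)$ is $[0,\infty)$, so the first assertion follows. Also $\Bc(u)=u-6m'=u+12(\log\psi)''$. These descriptions of $\Cs$ and $\Bc$ are translation covariant, and they define the extensions.

(c) We may assume $u\in\Uc$. Solving the first formula in \eqref{eq:miura-maps} for $\eta'$ shows inductively that $\eta\in X^\infty$. Put $n=\frac32(C-m^2)$ and $\chi=-m'''-nm'\in X^\infty$. Then $n'=-3mm'$ and $n'''=-9m'm''-3mm'''$, which give Miura's identity
\[
 F(3m'+n)=-3m''''-3n'm'-3nm''+3mm'''+3mnm'=3(\partial_y-m)\chi .
\]
Replacing $m$ by $-m$ gives $F(-3m'+n)=-3(\partial_y+m)\chi$. By \eqref{eq:miura-der}, the two identities say that $F(\Mi_\pm)=D\Mi_\pm[0,\chi]$. The plus sign gives $D\Psi(u)F(u)=(0,\chi)$, so $D\Cs(u)F(u)=0$. The minus sign then gives $D\Bc(u)F(u)=F(\Bc(u))$.
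\end{proof}

\subsection{Localized estimates}
Let $N$ be the operator $U\to\R^2$ whose rows are $N_\Ac$ and $N_\Cs$.

\begin{proposition}[Dependence on the weighted norm]\label{prop:local}
Let $\rho,\delta$ be small. Suppose that $w=Q_c+v$, with $\ell_c(v)=0$, $|c-c_0|\le\rho$, and $\norm v_X\le\delta$. Put $r=\norm v_{H^1_\beta}$. Then $w\in\Uc$ and
\begin{gather}
 \norm{\Bc(w)}_{H^1}\le K\delta,\qquad K^{-1}r\le\norm{\Bc(w)}_{H^1_\beta}\le Kr,\label{eq:equiv}\\
 |\Cs(w)-c|\le Kr^2,\label{eq:C-c}\\
 \norm{N(w)-N_0(c)}+|\Gamma_\Cs(w)-b_{\rm sp}(c)|\le Kr.\label{eq:coeff}
\end{gather}
\end{proposition}
\begin{proof}
The segment from $Q_c$ to $w$ lies within $K(\rho+\delta)$ of $Q_{c_0}$ in $X$, so it lies in $\Uc$. We integrate derivatives along this segment.

\emph{Proof of \eqref{eq:equiv}.} The formula $\Bc(w)=\int_0^1D\Bc(Q_c+sv)v\dd s$ and Proposition~\ref{prop:darboux}(a) give both upper bounds, as well as
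\[
 \norm{\Bc(w)-D\Bc(Q_{c_0})v}_{H^1_\beta}\le K(\rho+\delta)r .
\]
By Lemma~\ref{lem:ode}(b), $D\Mi_-(c_0,0)$ maps $\R\times H^2_\beta$ onto $H^1_\beta$, with kernel $\R\times\R Q_{c_0}$. The isomorphism $D\Mi_+(c_0,0)$ sends $[1,0]$ to $\dot Q_{c_0}$ and $[0,Q_{c_0}]$ to $6Q_{c_0}'$. So $D\Bc(Q_{c_0})$ maps $H^1_\beta$ onto itself, with kernel spanned by $\dot Q_{c_0}$ and $Q_{c_0}'$. By \eqref{eq:dual}, $\ell_{c_0}$ maps this kernel bijectively to $\R^2$. Hence $(D\Bc(Q_{c_0}),\ell_{c_0}):H^1_\beta\to H^1_\beta\times\R^2$ is an isomorphism. Since $|\ell_{c_0}(v)|=|(\ell_{c_0}-\ell_c)(v)|\le K\rho r$, we obtain
\[
 r\le K\norm{\Bc(w)}_{H^1_\beta}+K(\rho+\delta)r ,
\]
and the last term is absorbed.

\emph{Proof of \eqref{eq:C-c}.} Let $(C,\eta)=\Psi(w)$. Proposition~\ref{prop:darboux}(a) gives $|C-c|+\norm\eta_{H^2_\beta}\le Kr$. Pair $Q_c+v=\Mi_+(C,\eta)$ with $Q_C$. The term linear in $\eta$ drops out, and $\ip v{Q_c}=0$, so
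\[
 \ip{Q_C-Q_c}{Q_C}=\ip v{Q_C-Q_c}+\tfrac32\ip{\eta^2}{Q_C}.
\]
The left side is $D_c(C-c)+O(r^2)$. The right side is $O(r^2)$, by \eqref{eq:decay} for the last term.

\emph{Proof of \eqref{eq:coeff}.} Let $\Phi$ be $\Ac$ or $\Cs$. By Propositions~\ref{prop:chart} and~\ref{prop:darboux}(a), $D\Phi$ is a smooth map from $\Uc$ to $(L^2_\beta)^*$ with bounded derivatives. Since higher derivatives are symmetric, for $n\le3$ and $u\in\Uc$,
\[
 |D^n\Phi(u)[h_1,\dots,h_n]|\le K\norm{h_1}_{L^2_\beta}\prod_{i=2}^n\norm{h_i}_X .
\]
Now
\begin{align*}
 DN_\Phi(u)v&=D^2\Phi(u)[v,G(u)\,\cdot\,]+D\Phi(u)G(v),\\
 D\Gamma_\Phi(u)v&=\tfrac12\sum_jD^3\Phi(u)[v,G(u)e_j,G(u)e_j]+\sum_jD^2\Phi(u)[G(v)e_j,G(u)e_j].
\end{align*}
In every term $v$ occupies the first slot, so both expressions are $O(r)$ by \eqref{eq:products}. It remains to check that $N(Q_c)=N_0(c)$. The first row is given by Proposition~\ref{prop:chart}. For the second, pair $h=D\Mi_+(c,0)[s,\theta]$ with $Q_c$ to find $D\Cs(Q_c)h=s=\ip h{Q_c}/D_c$.
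\end{proof}

\begin{lemma}[Regularity of the closed coefficients]\label{lem:cov}
For $c$ near $c_0$ the matrix $\Sigma_0(c)$ is well defined and invertible, and $\Sigma_0,\gamma_a,b_{\rm sp}$ are smooth.
\end{lemma}
\begin{proof}
The maps $N,\Gamma_\Ac,\Gamma_\Cs$ are smooth on $\Uc$, so it suffices to show that $N_0(c)^*$ is injective. Suppose that $\phi^*f=0$ for $f=Q_c(\alpha_1P_c+\alpha_2Q_c)$. Then $\widehat f$ vanishes on the nonempty open set $\{\widehat k\ne0\}$. It is analytic, because $f$ decays exponentially, so $f=0$. Dividing by $Q_c$ and letting $y\to+\infty$ gives $\alpha_1=0$, and then $\alpha_2=0$.
\end{proof}

\section{Exact stochastic equations and the coupling}\label{sec:exact}

\subsection{Continuation up to the exit}
Let $\mathcal V\subset\Oc$ be the set defined by the first three inequalities in \eqref{eq:tube}. It is open in $X$ and contains $u(0)$. Its closure lies in $\Oc$. Indeed, let $u_n\in\mathcal V$ converge to $u_*$ in $X$, and put $a_n=\Ac(u_n)$. Then $u_n(a_n)\ge c_0$, while $u_n\to u_*$ uniformly and $u_*$ vanishes at infinity. So $(a_n)$ is bounded. A limit point $a_*$ satisfies $\norm{T_{a_*}u_*-Q_{c_0}}_X\le\delta+K\rho$, and hence $u_*\in\Oc$.

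Let $\tP$ be the first exit time of $u$ from $\mathcal V$. By Proposition~\ref{prop:weight} it is a stopping time, and $u(t)\in\Oc$ for all finite $t\le\tP$. Thus $a,c,C,v$ and $\tu=\Bc(u)$ are adapted and continuous up to and including $\tP$. If $\tP<\infty$, one of the three inequalities is an equality at that time. For $t\le\tP$, Proposition~\ref{prop:local} applies to $w=T_au=Q_c+v$.

\subsection{The three equations}
\begin{proposition}[Position, speed, and transformed solution]\label{prop:exact}
Up to $\tP$,
\begin{align}
 \dd a&=\big(c+O(r^2+\eps^2)\big)\dd t+\eps N_\Ac(w)T_a\dd\W,\label{eq:a}\\
 \dd C&=\eps^2\Gamma_\Cs(w)\dd t+\eps N_\Cs(w)T_a\dd\W,\label{eq:C}\\
 \dd\tu&=\big(F(\tu)+\eps^2\Gamma_\Bc(u)\big)\dd t+\eps N_\Bc(u)\dd\W,\label{eq:tu}
\end{align}
where the last equation holds in distributions. The coefficients $N(w)$ and $\Gamma_\Cs(w)$ are bounded by $K$, and
\begin{equation}\label{eq:tu-bounds}
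 \norm{\Gamma_\Bc(u)}_{H^1_\beta}+\norm{N_\Bc(u)}_{\HS(U,H^1_\beta)}\le Ke^{\beta a}.
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:ito}, with $b=\beta$ and $O=\Oc$, to $\Ac$, to $\Cs$, and to $\ip{\Bc(\cdot)}\varphi$ for $\varphi\in C_c^\infty$. Hypothesis (i) holds by Proposition~\ref{prop:chart} and by Proposition~\ref{prop:darboux}(a) with $j=0$. Hypothesis (ii) holds by \eqref{eq:phase-det} and Proposition~\ref{prop:darboux}(c), with $\mathcal L\Phi$ equal to $c+V$, $0$, and $\ip{F(\Bc(\cdot))}\varphi$, respectively.

Since $T_a$ is unitary on $U$, translation covariance and \eqref{eq:translate} give
\[
 N(u)=N(w)T_a,\qquad N_\Bc(u)=T_{-a}N_\Bc(w)T_a,\qquad \Gamma_\Bc(u)=T_{-a}\Gamma_\Bc(w),
\]
and the scalar traces $\Gamma_\Ac,\Gamma_\Cs$ take the same values at $u$ and $w$. At $w\in\Uc$ all these coefficients are bounded, by \eqref{eq:products}. The factor $e^{\beta a}$ in \eqref{eq:tu-bounds} is the norm of $T_{-a}$ on $H^1_\beta$.
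\end{proof}

\subsection{The adapted Brownian motion}
Freeze $(a,c)$ after $\tP$ and set
\begin{equation}\label{eq:B}
 H=\Sigma_0(c)^{-1}N_0(c)T_a,\qquad B_t=\int_0^tH\dd\W .
\end{equation}
Since $HH^*=I_2$, L\'evy's characterization shows that $B$ is a Brownian motion. Solve \eqref{eq:sde} with this $B$. Then $\tau$ is the minimum of $\tP$ and the first time that $|\bc-c_0|=\rho$.

\section{A weighted energy for the radiation}\label{sec:weighted}

Put $z=e^{\beta x}\tu$ and
\[
 E=e^{-2\beta a}\norm z_{H^1}^2=\norm{\Bc(w)}_{H^1_\beta}^2 .
\]
By \eqref{eq:equiv}, $E$ is comparable to $r^2$. In particular $E_0=0$ and $E\le K$.

\begin{proposition}[Damping of the weighted energy]\label{prop:energy}
For small $\rho,\delta$, the process $E$ is an It\^o process up to $\tP$. Its drift is at most $K\eps^2-\beta c_0E$, and its noise row has norm at most $K\eps\sqrt E$.
\end{proposition}
\begin{proof}
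By \eqref{eq:tu}, $z$ satisfies the equation of Lemma~\ref{lem:airy} with
\[
 f=-\tu(z'-\beta z)+\eps^2e^{\beta x}\Gamma_\Bc(u),\qquad g=\eps e^{\beta x}N_\Bc(u).
\]
The integrability hypothesis holds if we also stop when $t$ or $|a|$ reaches $n$, and we then let $n\to\infty$. Since $\norm\tu_\infty\le K\delta$ by \eqref{eq:equiv},
\[
 2|\ip{z-z''}{\tu(z'-\beta z)}|\le K\delta\big(\norm{z'}_{H^1}^2+\norm z_{H^1}^2\big).
\]
For small $\delta$, the dissipation in \eqref{eq:airy} absorbs the first term on the right. Using \eqref{eq:tu-bounds} for the forcing, we obtain
\[
 \dd\norm z_{H^1}^2=e^{2\beta a}(\mu_1\dd t+\nu_1\dd\W),\qquad
 \mu_1\le(2\beta^3+K\delta)E+K\eps^2,\qquad \norm{\nu_1}\le K\eps\sqrt E .
\]
By \eqref{eq:a},
\[
 \dd e^{-2\beta a}=e^{-2\beta a}(\mu_2\dd t+\nu_2\dd\W),\qquad
 \mu_2\le-2\beta c+K\delta^2+K\eps^2,\qquad \norm{\nu_2}\le K\eps .
\]
The product rule gives
\[
 \dd E=\big(\mu_1+E\mu_2+\ip{\nu_1}{\nu_2}\big)\dd t+(\nu_1+E\nu_2)\dd\W .
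\]
As $E\le K$, the noise row has the stated bound, and the drift is at most
\[
 K\eps^2-\big(2\beta(c-\beta^2)-K\delta\big)E .
\]
Finally $c-\beta^2>\frac34c_0-\rho$, so the coefficient of $-E$ exceeds $\beta c_0$ when $\rho$ and $\delta$ are small.
\end{proof}

\begin{corollary}[Weighted radiation bounds]\label{cor:weighted}
For $T\ge1$ and $p\ge1$,
\[
 \Big\|\sup_{t\le T\wedge\tP}r^2\Big\|_{L^p}\le K\eps^2[\log(2+T)+p],\qquad
 \Big\|\int_0^{T\wedge\tP}r^2\dd t\Big\|_{L^p}\le KpS .
\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:scalar} to $E$ with $\gamma=\beta c_0$ and $\sigma=K\eps^2$, and use $r^2\le KE$.
\end{proof}

\section{Orbital control and the exit probability}\label{sec:orbital}

\begin{proposition}[All exit variables at once]\label{prop:orbital}
Let $\mathcal D=\norm v_X^2+(c-c_0)^2+(C-c_0)^2+(\bc-c_0)^2$. For $T,p\ge1$ and $h>0$,
\[
 \Big\|\sup_{t\le T\wedge\tau}\mathcal D\Big\|_{L^p}\le KpS,\qquad
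 \Prob\Big(\sup_{t\le T\wedge\tau}\mathcal D\ge h\Big)\le3e^{-h/(KS)} .
\]
\end{proposition}
\begin{proof}
Put $\zeta=w-Q_{c_0}$, so that $\norm\zeta_\infty\le K(\rho+\delta)$. The profile equation says that $D\En(Q_{c_0})=0$. By translation invariance and \eqref{eq:decay},
\begin{align*}
 \En(u)-\En(Q_{c_0})
 &=\frac12\int\Big(\zeta_y^2+c_0\zeta^2-Q_{c_0}\zeta^2-\tfrac13\zeta^3\Big)\\
 &\ge\tfrac14\min(1,c_0)\norm\zeta_{H^1}^2-K\norm\zeta_{L^2_\beta}^2 .
\end{align*}
Let $Y_1=E+(C-c_0)^2+(\bc-c_0)^2$. By \eqref{eq:equiv} and \eqref{eq:C-c}, $r^2+(c-c_0)^2\le KY_1$. Since $\norm{\zeta-v}_X\le K|c-c_0|$, it follows that $\norm\zeta_{L^2_\beta}^2\le KY_1$. For a sufficiently large constant $K_1$, the process
\[
 Y=\En(u)-\En(Q_{c_0})+K_1Y_1
\]
therefore satisfies $Y_0=0$ and $\norm\zeta_{H^1}^2+Y_1+\mathcal D\le KY$ up to $\tau$.

By Theorem~\ref{thm:wp}, Proposition~\ref{prop:energy}, \eqref{eq:C}, and \eqref{eq:sde}, each summand of $Y$ has drift at most $K\eps^2$. The noise row of $Y_1$ has norm at most $K\eps\sqrt{Y_1}$. That of $\En(u)$ has norm $\eps\norm{N_\En(w)}\le K\eps\norm\zeta_{H^1}$, again because $D\En(Q_{c_0})=0$. So the noise row of $Y$ has norm at most $K\eps\sqrt Y$.

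Consequently $\xi=e^{-t/T}Y$ satisfies the hypotheses of Lemma~\ref{lem:scalar} with $\gamma=1/T$ and $\sigma=K\eps^2$. Since $\mathcal D\le K\xi$ for $t\le T\wedge\tau$, both estimates follow.
\end{proof}

\section{Strong comparison and completion of the proof}\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Continuation and the Brownian motion were established in Section~\ref{sec:exact}. Corollary~\ref{cor:weighted} and Proposition~\ref{prop:orbital} give \eqref{eq:main-rad} and \eqref{eq:main-max}. If $\tau\le T$, then $\mathcal D\ge\min(\rho,\delta)^2$ at time $\tau$, so Proposition~\ref{prop:orbital} also gives \eqref{eq:main-exit}.

For the comparison, put $\Delta=C-\bc$. By \eqref{eq:C-c}, $|c-\bc|\le|\Delta|+Kr^2$. Subtract \eqref{eq:sde} from \eqref{eq:a} and \eqref{eq:C}, and use $N_0(c)T_a=\Sigma_0(c)H$ from \eqref{eq:B}. Up to $\tau$,
\[
 \dd\begin{pmatrix}a-\ba\\ \Delta\end{pmatrix}
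 =\begin{pmatrix}\Delta+O(r^2+\eps^2)\\ \eps^2\big(\Gamma_\Cs(w)-b_{\rm sp}(\bc)\big)\end{pmatrix}\dd t
 +\eps R\dd\W,
\]
where $R=(N(w)-N_0(c))T_a+(\Sigma_0(c)-\Sigma_0(\bc))H$. By \eqref{eq:coeff} and Lemma~\ref{lem:cov},
\[
 \norm R+|\Gamma_\Cs(w)-b_{\rm sp}(\bc)|\le K(r+|\Delta|).
\]

Let $y(t)=\E\sup_{s\le t\wedge\tau}\Delta(s)^2$, which is at most $4\rho^2$. The BDG and Cauchy--Schwarz inequalities, Corollary~\ref{cor:weighted}, and $\eps^2T\le1$ give, for $t\le T$,
\[
 y(t)\le K(\eps^2+\eps^4T)\,\E\int_0^{t\wedge\tau}(r^2+\Delta^2)\dd s
 \le K\eps^2S+K\eps^2\int_0^ty(s)\dd s .
\]
Gronwall's inequality yields $y(T)\le K\eps^2S$, which is \eqref{eq:main-speed}.

It follows that $\E\int_0^{T\wedge\tau}\norm R^2\dd t\le K(S+Ty(T))\le KS$. In the position equation we now estimate the integral of $\Delta$, the remaining drift, and the martingale:
\[
 \Big\|\sup_{t\le T\wedge\tau}|a-\ba|\Big\|_{L^2}\le K\big(T\eps\sqrt S+S+\eps\sqrt S\big).
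\]
Multiplication by $\eps^2$ gives the first inequality in \eqref{eq:main-phase}. The second holds because $S\ge\eps^2$. Estimate \eqref{eq:main-geo} follows from $|c-\bc|\le|\Delta|+Kr^2$, \eqref{eq:main-speed}, and \eqref{eq:main-max}.

Finally, for $\eps<e^{-1}$ we have $1\le T_\eps\le\eps^{-2}$. At $T=T_\eps$ we have $S=\Lambda_\eps^{-2}$, $\log(2+T)\le K\Lambda_\eps$, and $\eps\Lambda_\eps^2\le1$, which gives the stated special cases.
\end{proof}

\begin{thebibliography}{BNVW08}
\bibitem[BK15]{BK} T.~Buckmaster and H.~Koch, \emph{The Korteweg--de Vries equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{32} (2015), 1071--1098; arXiv:1112.4657.
\bibitem[BNVW08]{BNVW} Z.~Brze\'zniak, J.~M.~A.~M. van Neerven, M.~C. Veraar, and L.~Weis, \emph{It\^o's formula in UMD Banach spaces and regularity of solutions of the Zakai equation}, J. Differential Equations \textbf{245} (2008), 30--58.
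\bibitem[Cru55]{Crum} M.~M. Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford (2) \textbf{6} (1955), 121--127.
\bibitem[dBD07]{dBD07} A.~de Bouard and A.~Debussche, \emph{The Korteweg--de Vries equation with multiplicative homogeneous noise}, Stochastic Differential Equations: Theory and Applications, World Scientific, 2007, 113--133.
\bibitem[dBD09]{dBD09} A.~de Bouard and A.~Debussche, \emph{Soliton dynamics for the Korteweg--de Vries equation with multiplicative homogeneous noise}, Electron. J. Probab. \textbf{14} (2009), 1727--1744.
\bibitem[HZ26]{HZ} J.~Holmer and K.~Z. Zhang, \emph{A closed speed--position SDE for KdV solitons under multiplicative noise}, arXiv:2611.37818 (2026).
\bibitem[Kat83]{Kato} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.
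\bibitem[Miu68]{Miura} R.~M. Miura, \emph{Korteweg--de Vries equation and generalizations. I. A remarkable explicit nonlinear transformation}, J. Math. Phys. \textbf{9} (1968), 1202--1204.
\bibitem[Miz09]{Miz} T.~Mizumachi, \emph{Asymptotic stability of $N$-solitons of the FPU lattices}, arXiv:0906.1320 (2009).
\bibitem[MP08]{MP} T.~Mizumachi and R.~L. Pego, \emph{Asymptotic stability of Toda lattice solitons}, Nonlinearity \textbf{21} (2008), 2099--2111.
\bibitem[MV03]{MV} F.~Merle and L.~Vega, \emph{$L^2$ stability of solitons for KdV equation}, Int. Math. Res. Not. (2003), no.~13, 735--753.
\bibitem[PW94]{PW} R.~L. Pego and M.~I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. \textbf{164} (1994), 305--349.
\bibitem[WE73]{WE} H.~D. Wahlquist and F.~B. Estabrook, \emph{B\"acklund transformation for solutions of the Korteweg--de Vries equation}, Phys. Rev. Lett. \textbf{31} (1973), 1386--1390.
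\bibitem[WH25]{WH} R.~W.~S. Westdorp and H.~J. Hupkes, \emph{Stability of stochastically forced solitons in the Korteweg--de Vries equation}, arXiv:2504.17407 (2025).
\end{thebibliography}
\end{document}
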